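\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bx}{\mathbf x}
\newcommand{\e}{\varepsilon}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{crllr}{Corollary}[section]

\title{Lebesgue constants of Leja sequences on nonpolar sets:\\
a sharp universal upper bound and a threshold for boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large and how small the Lebesgue constants $\Lambda_n$ of Leja
sequences can be on a nonpolar compact set $K$. For every such $K\subset\C$ we
prove $\ln\Lambda_n=O(\sqrt n\,\ln^2 n)$, and $\ln\Lambda_n=O(\sqrt n)$ when
$K\subset\R$. The latter order is attained, so the exponent $1/2$ is optimal in
both cases. The previous general bound, due to Totik, was $\ln\Lambda_n=o(n)$.
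The main ingredient is a substitute, valid for complex points, for the Key Lemma
of Andrievskii and Nazarov. At the other extreme, we construct a Cantor set of
positive capacity carrying a Leja sequence with \emph{bounded} Lebesgue constants,
so that interpolation converges uniformly for every continuous function. Its Widom
factors are $n^{O(\ln\ln n)}$. A lower bound valid for all nested nodes shows that
this is optimal: if the Widom factors are $n^{o(\ln\ln n)}$, the Lebesgue constants
are unbounded.
\end{abstract}

\section{Introduction}

Let $K\subset\C$ be compact and nonpolar. A Leja sequence for $K$ is built one point
at a time, each new point maximising the product of its distances to the earlier
ones~\cite{Leja}. The rule makes sense on any such set and gives nested interpolation
nodes. It is therefore natural to ask what it guarantees about stability when nothing
else is known about $K$.

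Two results of this generality are available: an upper bound that comes with no rate,
and a lower bound that depends on the Widom factors of $K$. In this paper we find the
optimal rate in the first, and we identify the size of the Widom factors beyond which
no lower bound survives.

\paragraph{Definitions.}
For a sequence $\bx=(x_n)_{n\ge0}$ of distinct points of $K$, set
\[
\omega_n(z):=\prod_{j<n}(z-x_j),\qquad
\ell_{k,n}(z):=\frac{\omega_n(z)}{(z-x_k)\,\omega_n'(x_k)},\qquad
\Lambda_n:=\sup_{z\in K}\sum_{k<n}|\ell_{k,n}(z)|.
\]
The error of interpolation at $x_0,\dots,x_{n-1}$ is at most $1+\Lambda_n$ times the
error of best uniform approximation by polynomials of degree less than $n$. Given
$\tau\in(0,1]$, we write $\bx\in\mathcal L_\tau(K)$ if
\[
|\omega_n(x_n)|\ge\tau\|\omega_n\|_K\qquad\text{for all }n\ge1 .
\]
Leja sequences are those with $\tau=1$.

We denote by $d_K$ the diameter of $K$, by $c_K$ its logarithmic capacity, and by
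$t_n$ the least norm $\|\cdot\|_K$ of a monic polynomial of degree $n$. The Widom
factors are $W_n:=t_n/c_K^n$. We use the classical facts that $W_n\ge1$, and that
$c_K$ equals both $\lim t_n^{1/n}$ and the transfinite diameter of $K$~\cite{Ransford}.

\paragraph{State of the art.}
Taylor and Totik~\cite{TT} proved $\ln\Lambda_n=o(n)$ for Leja sequences on a large
class of sets, and Totik~\cite{Totik} extended this to every nonpolar compact set.
Polynomial bounds are known under geometric assumptions, for instance on the
disk~\cite{Ounaies} and on uniformly perfect subsets of the line~\cite{AN}.
Pouchol~\cite{Pouchol} recently lowered the exponents of~\cite{AN}. Both of these
papers rest on the \emph{Key Lemma} of Andrievskii and Nazarov, who point out that it
fails for complex points and that they know of no good substitute.

In the other direction, Pouchol~\cite{Pouchol} proved that
$\limsup\Lambda_n\sqrt{W_n/n}\ge1/\sqrt2$ for every $\tau$-Leja sequence. This says
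nothing when $W_n\ge n$, and it leaves open whether the Lebesgue constants must be
unbounded on every nonpolar set, as they are on an interval by Faber's
theorem~\cite{Faber}. Bounded Lebesgue constants are known to occur on some countable
sets~\cite{Obermaier}; see~\cite{BDP} for the link with polynomial bases. Goncharov and
Paksoy~\cite{GP} found unbounded Lebesgue constants on three types of Cantor sets. We
know of no earlier example of boundedness on a nonpolar set.

\subsection{Main results}

\paragraph{General upper bound.}
Our first result depends on $K$ only through the ratio $d_K/c_K$. Throughout,
$C_\tau$ denotes a constant depending only on $\tau$.

\begin{thrm}\label{upper}
Let $K\subset\C$ be a nonpolar compact set, $\tau\in(0,1]$, and
$B:=\ln\frac{2d_K}{\tau^3c_K}$. For all $\bx\in\mathcal L_\tau(K)$ and $n\ge2$,
\[
\ln\Lambda_n\le C_\tau\sqrt{Bn}\,\ln^2n .
\]
If $K\subset\R$, then $\ln\Lambda_n\le C_\tau\sqrt{Bn}$.
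\end{thrm}

In particular, on any nonpolar compact set, Leja interpolation converges uniformly
whenever the best approximation errors are $O(e^{-n^\alpha})$ for some $\alpha>1/2$.
The bound $\ln\Lambda_n=o(n)$ only covers geometrically decreasing errors. The exponent
in Theorem~\ref{upper} cannot be lowered.

\begin{thrm}\label{sharp}
There is a nonpolar compact set $K\subset\R$ on which every Leja sequence satisfies
\[
\limsup_{n\to\infty}\,n^{-1/2}\ln\Lambda_n>0 .
\]
\end{thrm}

\paragraph{General lower bound.}
The next result holds for all nested nodes, whether or not they are Leja points.

\begin{thrm}\label{lower}
Let $K\subset\C$ be a nonpolar compact set and $\bx$ any sequence of distinct points
of $K$. For every integer $r\ge1$,
\[
\max_{n\le2^{r+1}}\Lambda_n\ \ge\ \frac r{10}\,\Big(\max_{n\le2^{r+1}}W_n\Big)^{-3/r}.
\]
\end{thrm}

\begin{crllr}\label{threshold}
If $\ln W_n=o(\ln n\,\ln\ln n)$, every sequence in $K$ has unbounded Lebesgue
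constants. If $W_n$ grows at most polynomially, then
$\max_{n\le N}\Lambda_n\ge c\ln N$ for some $c>0$ depending only on $K$.
\end{crllr}

The Widom factors of a uniformly perfect subset of $\R$ grow at most
polynomially~\cite{Andrievskii}, so the corollary applies to all such sets, including
the ternary Cantor set. The threshold $\ln n\,\ln\ln n$ is exact.

\begin{thrm}\label{bounded}
There is a Cantor set $K\subset\R$ with $c_K=1$ and $\ln W_n=O(\ln n\,\ln\ln n)$, and
a Leja sequence for $K$, such that $\sup_n\Lambda_n<+\infty$.
\end{thrm}

For this sequence the interpolants of every continuous function converge uniformly,
and $(\omega_n)_{n\ge0}$ is a Schauder basis of $\mathcal C(K)$. Faber's theorem thus
fails on a set of positive capacity.

\paragraph{Strategy of proof.}
As in~\cite{AN}, we bound $\ell_{k,n}$ by running time backwards and moving a test
point to earlier nodes. Theorem~\ref{upper} adds two ingredients.
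\begin{itemize}
\item[(i)] Positive capacity limits how many nodes can be close to $x_k$. In
particular they occupy only $O(\sqrt n)$ dyadic scales (Lemma~\ref{budget}). On the
line each occupied scale costs a bounded factor, which is enough.
\item[(ii)] In the plane we move $p$ test points together and follow their Vandermonde
product. A node then costs each test point a factor $(Cp/\tau)^{1/p}$ instead of a
constant. A counting constraint keeps the test points near $x_k$, so that distant
nodes cost almost nothing (Lemma~\ref{key}).
\end{itemize}
For Theorem~\ref{lower}, we split the triangular matrix $(\ell_{k,n}(x_n))_{k<n}$ into
dyadic blocks, in the manner of Rademacher and Menshov, and compute their determinants.
For Theorem~\ref{bounded}, we prescribe the numbers $|\omega_n(x_n)|$ and let them
determine the set.

\section{Universal upper bound}

Fix $\bx\in\mathcal L_\tau(K)$, $n\ge2$ and $k<n$. After a similarity, $x_k=0$ and
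$d_K=1$. For $j>k$ put
\[
f_j:=\ell_{k,j},\qquad F_j:=|f_j(x_j)|,\qquad \sigma_j:=\ln(1/|x_j|)\ge0 .
\]
Since $yf_j(y)$ is a constant multiple of $\omega_j(y)$, and
$f_{k+1}=\omega_k/\omega_k(x_k)$, we have for all $y\in K$
\begin{equation}\label{basic}
f_{j+1}(y)=\Big(1-\frac y{x_j}\Big)f_j(y),\qquad
|yf_j(y)|\le\tau^{-1}|x_j|F_j,\qquad |f_{k+1}(y)|\le\tau^{-1}.
\end{equation}
It follows that
\begin{equation}\label{jump}
|f_{j+1}(y)|\le\tau^{-1}F_j\,\frac{|x_j-y|}{|y|}\quad(y\ne0),\qquad
\|f_{j+1}\|_K\le\|f_j\|_K+\tau^{-1}F_j .
\end{equation}
The last inequality gives $\|f_n\|_K\le\tau^{-1}(1+\sum_{k<l<n}F_l)$. As $B\ge\ln2$,
it suffices to prove the bounds of Theorem~\ref{upper} with $F_l$ in place of
$\Lambda_n$, for each $k<l\le n$.

\begin{lmm}\label{budget}
For $k<l\le n$, one has $\sum_{k<j\le l}\sigma_j\le Bn$.
\end{lmm}
\begin{proof}
By~\eqref{jump}, $\|f_{j+1}\|_K\le(2/\tau)\|f_j\|_K$, so $F_l\le\tau^{-1}(2/\tau)^l$.
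Hence
\[
\prod_{j\le l,\ j\ne k}|x_j|=\frac{|\omega_l(x_l)|}{F_l}
\ge\tau c_K^l\cdot\tau(\tau/2)^l\ge e^{-Bl}.
\]
The factors with $j<k$ are at most $1$.
\end{proof}

\subsection{The real line}

Assume $K\subset\R$. We use the two-point barycentric strategy of~\cite{AN}, in the
averaged form given in~\cite{Pouchol}. The new step is to charge a constant for each
move and to count the moves with Lemma~\ref{budget}.

For $-\infty\le u<0<v\le+\infty$, not both infinite, let
\[
\pi:=\frac{1/|u|}{1/|u|+1/v},\qquad
\Psi_j(u,v):=\pi\ln|f_j(u)|+(1-\pi)\ln|f_j(v)|,
\]
where a term with zero weight is omitted. Start from $(u,v)=(-\infty,x_l)$ or
$(x_l,+\infty)$, according to the sign of $x_l$, so that $\Psi_l(u,v)=\ln F_l$. Then
examine $j=l-1,\dots,k+1$ in turn.

\medskip\noindent
\textit{If $x_j\notin(\frac45u,\frac45v)$, we keep $(u,v)$.} By symmetry assume
$x_j\ge\frac45v$, and let $s:=v/x_j\in(0,\frac54]$. When $u$ is finite,
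$\pi|u|=(1-\pi)v$. So in all cases
\[
\Psi_{j+1}(u,v)-\Psi_j(u,v)\le(1-\pi)\big(s+\ln|1-s|\big)\le0 .
\]

\noindent
\textit{Otherwise we move the endpoint on the side of $x_j$ to $x_j$.} By symmetry
assume $u<x_j<0$, and let $\pi'\ge\pi$ be the weight attached to $(x_j,v)$.
By~\eqref{basic} and~\eqref{jump},
\[
|f_{j+1}(u)|\le\frac{F_j}\tau,\qquad
|f_{j+1}(v)|\le\frac{F_j}{\tau\pi'},\qquad
|f_{j+1}(v)|=\frac{|f_j(v)|}{1-\pi'} .
\]
Averaging the logarithms with weights $\pi$, $\pi'-\pi$ and $1-\pi'$ gives
\[
\Psi_{j+1}(u,v)\le\Psi_j(x_j,v)+\ln\frac1\tau+\pi'\ln\frac1{\pi'}
+(1-\pi')\ln\frac1{1-\pi'}\le\Psi_j(x_j,v)+\ln\frac2\tau .
\]

At the end $\Psi_{k+1}\le\ln(1/\tau)$. If there are $U$ moves in all, then
$\ln F_l\le(U+1)\ln(2/\tau)$. The $i$-th move on a given side goes to a node with
$\sigma_j\ge(i-1)\ln\frac54$, so Lemma~\ref{budget} yields $U\le2+6\sqrt{Bn}$. This
proves Theorem~\ref{upper} for $K\subset\R$.

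\subsection{A Key Lemma for complex points}

We return to $K\subset\C$ and set $H:=1+\ln n$ and $L:=4H^3$.

\begin{lmm}\label{key}
Let $k\le i<l\le n$, and assume that $|x_j|\ge e^{-L}|x_l|$ for $i<j<l$. Let $m$ be
the number of indices $i<j<l$ with $|x_j|\le e^{2L}|x_l|$. Then
\[
\ln F_l\le\max_{i<j\le l}\ln|f_{i+1}(x_j)|+C_\tau\big(L+\sqrt{mHL}\big).
\]
\end{lmm}

\begin{proof}
Only~\eqref{basic} is used, so we may dilate to have $|x_l|=1$. Put
\[
p:=1+\big\lfloor\sqrt{mH/L}\big\rfloor\le n,\qquad \beta:=4H^2,\qquad
r_b:=(b/p)^\beta\quad(1\le b\le p).
\]
Then $e^{-L}\le r_1\le\dots\le r_p=1$.

A \emph{configuration} is a family $Y=(y_1,\dots,y_p)$ of points of
$\{x_{i+1},\dots,x_l\}$, in which only $x_l$ may be repeated, and whose reciprocals
$w_a:=1/y_a$ satisfy
\begin{equation}\label{confine}
\#\{a:\ |w_a|<r_b\}\le b-1\qquad(1\le b\le p).
\end{equation}
Equivalently, the $b$-th smallest of the $|w_a|$ is at least $r_b$. Define
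\[
V(Y):=\prod_{a<a',\ w_a\ne w_{a'}}|w_a-w_{a'}|,\qquad
Q_j(Y):=V(Y)\prod_{a=1}^p|f_j(y_a)| .
\]

Let $i<j<l$, and let $Y$ be a configuration whose points have indices greater than
$j$. Write $w:=1/x_j$, and let $Y_a$ be the family obtained on replacing $y_a$ by
$x_j$. By~\eqref{basic},
\begin{equation}\label{step}
Q_{j+1}(Y)=|\Pi|\,Q_j(Y),\quad \Pi:=\prod_{a=1}^p\Big(1-\frac w{w_a}\Big),
\qquad\text{and}\qquad \frac{|w|}{|w_a|}\,|f_j(y_a)|\le\frac{F_j}\tau .
\end{equation}
We shall find a configuration $Y'\in\{Y,Y_1,\dots,Y_p\}$ with
$Q_{j+1}(Y)\le\kappa_jQ_j(Y')$, for a suitable $\kappa_j$. Call $b$ \emph{saturated}
if $|w|<r_b$ and equality holds in~\eqref{confine}. We use the first of the following
cases that applies.

\medskip\noindent
\textit{Case 1: $|w|<e^{-2L}$.} Take $Y'=Y$. Since $e^L\ge n^2$, we have
$|\Pi|\le(1+e^{-L})^p\le e^{1/n}=:\kappa_j$.

\medskip\noindent
\textit{Case 2: some $b$ is saturated.} Take the smallest such $b$, and let
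$O:=\{a:|w_a|<r_b\}$. The $b-1$ points $w_a$, $a\in O$, are distinct because
$r_b\le1$. For $a\in O$ the family $Y_a$ is a configuration. Indeed, the counts
in~\eqref{confine} for $b'\ge b$ do not change, and no $b'<b$ is saturated.

List the other reciprocals by increasing modulus as $z_0,\dots,z_{p-b}$, so that
$|z_\nu|\ge r_b(1+\nu/b)^\beta$. Put
\[
\varphi(z):=\prod_{\nu\ge0}\Big(1-\frac z{z_\nu}\Big),\qquad
q(z):=\prod_{\nu\ge1}\ \sum_{s=0}^{d_\nu}\Big(\frac z{z_\nu}\Big)^s,\qquad
d_\nu:=\Big\lfloor\frac b{2H\nu}\Big\rfloor .
\]
Then $q(0)=1$ and $\deg q\le b/2$, hence $\deg q\le b-1$. For $\nu\ge1$ we have
$(d_\nu+1)\ln(1+\nu/b)\ge\frac1{4H}$, as one sees by treating $\nu\le b$ and $\nu>b$
separately. Therefore, for $|z|\le r_b$,
\begin{equation}\label{approx}
|q(z)\varphi(z)|=\Big|1-\frac z{z_0}\Big|\prod_{\nu\ge1}
\Big|1-\Big(\frac z{z_\nu}\Big)^{d_\nu+1}\Big|\le2(1+e^{-H})^p\le2e .
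\end{equation}
Lagrange's formula for $q$ at the $b$ points $w$ and $w_a$ ($a\in O$), evaluated at
$0$, reads
\[
1=q(w)\prod_{a\in O}\frac{w_a}{w_a-w}
+\sum_{a\in O}q(w_a)\,\frac w{w-w_a}\prod_{a'\in O\setminus\{a\}}\frac{w_{a'}}{w_{a'}-w_a}.
\]
Multiplying by $\Pi=\varphi(w)\prod_{a\in O}(w_a-w)/w_a$ gives
\[
\Pi=q(w)\varphi(w)-\sum_{a\in O}q(w_a)\varphi(w_a)\,\frac w{w_a}
\prod_{a'\ne a}\frac{w_{a'}-w}{w_{a'}-w_a},
\]
where $a'$ now ranges over all of $\{1,\dots,p\}\setminus\{a\}$. The last product has
modulus $V(Y_a)/V(Y)$. By~\eqref{step} and~\eqref{approx},
\[
Q_{j+1}(Y)\le2e\Big(Q_j(Y)+\tau^{-1}\sum_{a\in O}Q_j(Y_a)\Big).
\]
Choosing $Y'$ with the largest $Q_j$ among these configurations, we may take
$\kappa_j:=2e(1+p/\tau)$.

\medskip\noindent
In the remaining cases no $b$ is saturated. Every $Y_a$ is then a configuration, and
$|w|\ge r_1$.

\medskip\noindent
\textit{Case 3: the points of $Y$ are distinct.} The computation of Case 2 applies
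with $O=\{1,\dots,p\}$ and $q=\varphi=1$. It gives the same $\kappa_j$.

\medskip\noindent
\textit{Case 4: $x_l$ is repeated in $Y$.} Let $Y'$ be obtained by replacing one copy
of $x_l$ with $x_j$. With $w_*:=1/x_l$, which has modulus $1$,
\[
\frac{Q_{j+1}(Y)}{Q_j(Y')}=\frac{|f_j(x_l)|}{F_j}\,|w-w_*|
\prod_{w_a\ne w_*}\frac{|w_a-w_*|}{|w_a|}
\le\frac1\tau\,\frac{|w-w_*|}{|w|}\prod_{w_a\ne w_*}\frac{|w_a-w_*|}{|w_a|}.
\]
Each quotient is at most $1+1/r_1\le2e^L$, so we may take
$\kappa_j:=\tau^{-1}(2e^L)^p$.

\medskip
Now start from $p$ copies of $x_l$, for which $Q_l=F_l^p$, and apply this step for
$j=l-1,\dots,i+1$. Case 1 occurs at most $n$ times, and Cases 2 and 3 together at most
$m$ times. Case 4 occurs at most $p$ times, because the multiplicity of $x_l$ never
increases. In the final configuration $|w_a|\le e^L$ for all $a$, so
$V\le(2e^L)^{p^2/2}$. Altogether,
\[
F_l^p\le e\,\big(2e(1+p/\tau)\big)^m\,\tau^{-p}\,(2e^L)^{3p^2/2}
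\max_{i<j\le l}|f_{i+1}(x_j)|^p .
\]
After taking logarithms and dividing by $p$, the loss is at most $C_\tau(pL+mH/p)$.
The choice of $p$ gives the result.
\end{proof}

\noindent
\textit{Proof of Theorem~\ref{upper} for $K\subset\C$.}
Let $l_0:=l$. Given $l_a$, let $l_{a+1}$ be the largest index $i\in(k,l_a)$ with
$\sigma_i>\sigma_{l_a}+L$. If there is none, put $l_{a+1}:=k$ and $A:=a$, and stop.

Lemma~\ref{key} applies to each pair $(l_{a+1},l_a)$. Call $m_a$ the corresponding
value of $m$. For $a<A$, the nodes with index in $(l_{a+1},l_a]$ are farther from $0$
than $x_{l_{a+1}}$. By~\eqref{jump}, the maximum in the lemma is then at most
$\ln(2F_{l_{a+1}}/\tau)$. For $a=A$ it is at most $\ln(1/\tau)$. Summing over $a$,
\[
\ln F_l\le C_\tau\Big((A+1)L+\sqrt{HL}\sum_{a=0}^A\sqrt{m_a}\Big).
\]

Since $\sigma_{l_a}\ge aL$, Lemma~\ref{budget} gives $A\le\sqrt{2Bn/L}$. The numbers
$m_a$ count disjoint sets of nodes, and those counted by $m_a$ have
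$\sigma_j\ge(a-2)L$. Thus $\sum_am_a\le n$ and $\sum_{a\ge3}(a-2)m_a\le Bn/L$. By the
Cauchy--Schwarz inequality,
\[
\sum_{a=0}^A\sqrt{m_a}\le\sqrt{3n}+\sqrt{BnH/L}.
\]
As $L=4H^3$, we conclude that $\ln F_l\le C_\tau\sqrt{Bn}\,H^2$.\qed

\section{Sharpness of the upper bound}

We prove Theorem~\ref{sharp}. It is observed in~\cite{Pouchol} that the Key Lemma
loses a factor $3/2$ per point along the progression $(-2)^j$. We show that genuine
Leja points can be forced to follow $q$ steps of this progression within the first
$O(q^2)$ nodes.

\medskip\noindent
\textit{The clusters.} For a large integer $q$, put $z_0:=0$ and
$z_j:=e^{-4q}(-2)^j$ for $1\le j\le q$. Then $|z_j|\le e^{-3q}$, and the mutual
distances are at least $2e^{-4q}$. Define
\[
R_j:=\Big(\frac56\Big)^je^{-10q^2}\prod_{i<j}\frac{|z_{i+1}-z_i|}{|z_j-z_i|},\qquad
\e_j:=\frac{R_j}{\prod_{i\ne j}|z_j-z_i|}\qquad(0\le j\le q).
\]
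For $j\le l<q$,
\begin{equation}\label{order}
\frac{R_{l+1}\prod_{i<j}|z_{l+1}-z_i|}{R_l\prod_{i<j}|z_l-z_i|}
=\frac56\prod_{j\le i<l}\frac{|z_l-z_i|}{|z_{l+1}-z_i|}\le\frac56,
\end{equation}
because $|z_i|\le|z_l|/2$ for $i<l$. In particular
$e^{-15q^2}\le R_j\le e^{-10q^2}$ and $\e_j\le e^{-6q^2}$.

Let $E_q$ be the union of the $q+1$ pairs $\{e^{-q}+z_j,\ e^{-q}+z_j+\e_j\}$. Take
$q_1$ large, $q_{s+1}:=q_s^4$, and
\[
K:=[2,3]\cup\{0\}\cup\bigcup_{s\ge1}E_{q_s}.
\]
This set is compact and $c_K\ge1/4$. Fix a Leja sequence for $K$, and let $q=q_s$
with $s$ so large that $x_0\notin E_q$. Below, $o(1)$ refers to $s\to\infty$, and we
only consider degrees $n\le q^3$.

\medskip\noindent
\textit{The order within $E_q$.} The rest of $K$ is at distance at least $e^{-q}/2$
from $E_q$. So the factor of $|\omega_n|$ due to nodes outside $E_q$ is constant on
$E_q$ up to a factor $1+o(1)$. Call the remaining factor the \emph{inner product}. A
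node chosen in $E_q$ maximises the inner product up to a factor $1+o(1)$.

As long as no pair is complete, the inner product is at least $e^{-4q^2}$ at a point
of an untouched pair. It is at most $e^{-6q^2}$ at the free point of any other pair.
Hence every pair receives one node before any pair is completed.

Afterwards, once the pairs $0,\dots,j-1$ are complete, the inner product at the free
point of pair $l\ge j$ is $(1+o(1))R_l\prod_{i<j}|z_l-z_i|$. By~\eqref{order}, the
pairs are completed in the order $0,1,\dots,q$. Moreover, until $E_q$ is exhausted,
some point of $E_q$ has inner product at least $e^{-20q^2}$.

\medskip\noindent
\textit{The time needed.} At most one node lies in
$\{0\}\cup\bigcup_{s'>s}E_{q_{s'}}$. Indeed, a second one would have
$|\omega_n(x_n)|\le2e^{-q^4}3^n<c_K^n$. The earlier clusters contain at most $q$
points. So at most $3q+3$ nodes lie outside $[2,3]$, and
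$|\omega_n|\le3^{3q+3}$ on $[2,3]$.

If $n_0$ nodes lie in $[2,3]$ and $E_q$ is not exhausted, then
$|\omega_n|\ge(3/2)^{n_0}e^{-Cq^2}$ somewhere on $E_q$, with $C$ absolute. The next
node can therefore lie in $[2,3]$ only if $n_0=O(q^2)$. It follows that $E_q$ is
exhausted within $O(q^2)$ steps.

\medskip\noindent
\textit{Conclusion.} Let $x_k$ and $x_n$ be the nodes that complete pairs $0$ and $q$.
Then $q\le n=O(q^2)$. Since $|z_i-z_{i-1}|=\frac32|z_i|$ for $i\ge2$,
\[
|\ell_{k,n}(x_n)|=(1+o(1))\,\frac{R_q\prod_{i<q}|z_q-z_i|}{|z_q|\,R_0\prod_{0<i<q}|z_i|}
=(1+o(1))\Big(\frac56\Big)^q\Big(\frac32\Big)^{q-1}.
\]
Thus $\Lambda_n\ge\frac12(5/4)^q$ for large $s$.\qed

\section{Universal lower bound}

We prove Theorem~\ref{lower}. Dilate so that $c_K=1$. Let $N:=2^r$, and let
$\Lambda$ and $W$ be the two maxima in the statement. Put $h_n:=\ln|\omega_n(x_n)|$.

As in~\cite{Pouchol}, interpolating a Chebyshev polynomial of degree $n$ gives
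$\|\omega_n\|_K\le(1+\Lambda_n)W_n$. Also $\ell_{n,n+1}=\omega_n/\omega_n(x_n)$ and
$\|\omega_n\|_K\ge1$. Hence
\begin{equation}\label{osc}
-\ln\Lambda\le h_n\le\ln\big((1+\Lambda)W\big)\qquad(0\le n<2N).
\end{equation}

\begin{lmm}\label{det}
Let $X=[a,a+m)$ and $Y=[a+m,a+2m)$ be adjacent blocks of $m$ indices. Then
\[
\sum_{n\in Y}\ln\sum_{k\in X}|\ell_{k,n}(x_n)|\ \ge\
\sum_{n\in Y}(h_n-h_{n-m})-\sum_{k\in X}\sum_{n\in Y}\ln|x_n-x_k| .
\]
\end{lmm}
\begin{proof}
The product of the $\ell^1$ norms of the rows of a matrix dominates its determinant.
So it suffices to show that the right side equals
$\ln|\det(\ell_{k,n}(x_n))_{n\in Y,k\in X}|$. With $b:=a+2m$,
\[
\ell_{k,n}(x_n)=-\frac{\omega_n(x_n)}{\omega_{n+1}'(x_k)}
=-\frac{\omega_n(x_n)}{\omega_b'(x_k)}\prod_{n<i<b}(x_k-x_i).
\]
As $n$ runs through $Y$, the last product is a monic polynomial in $x_k$ of degree
$m-1,\dots,0$. The determinant therefore has modulus
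\[
D\prod_{n\in Y}e^{h_n}\Big/\prod_{k\in X}|\omega_b'(x_k)|,\qquad
D:=\prod_{k,k'\in X,\ k<k'}|x_k-x_{k'}| .
\]
Finally,
$\prod_{k\in X}|\omega_b'(x_k)|=D\prod_{k\in X}e^{h_k}\prod_{k\in X,n\in Y}|x_n-x_k|$.
\end{proof}

For each $0\le a<N$ and $0\le s<r$, cut the window $[a,a+N)$ into pairs $(X,Y)$ of
adjacent blocks of length $2^s$. For fixed $a$, any two indices $k<n$ of the window
satisfy $k\in X$, $n\in Y$ for exactly one of these pairs. In total there are
$rN^2/2$ row sums $\sum_{k\in X}|\ell_{k,n}(x_n)|$, and they add up to at most
$N^2\Lambda$. Their geometric mean is thus at most $2\Lambda/r$.

We bound this mean from below by adding up the inequalities of Lemma~\ref{det}.
\begin{itemize}
\item For fixed $a$, the double sums add up to the logarithm of the Vandermonde
determinant of the window, in modulus. Write this determinant in the basis of monic
Chebyshev polynomials. By Hadamard's inequality, its logarithm is at most
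$\frac N2\ln N+N\ln W$.
\item For fixed $s$ and fixed $n-a$, the sum over $a$ of $h_n-h_{n-2^s}$ telescopes.
By~\eqref{osc}, it is at least $-2^s\ln(\Lambda(1+\Lambda)W)$. There are $N/2$ values
of $n-a$ for each $s$. These terms therefore contribute at least
$-\frac{N^2}2\ln(\Lambda(1+\Lambda)W)$.
\end{itemize}
Dividing by $rN^2/2$, we obtain
\[
\frac{2\Lambda}r\ge\frac12\,\big(\Lambda(1+\Lambda)W^3\big)^{-1/r}.
\]
If $\Lambda>r$, there is nothing to prove. Otherwise
$(\Lambda(1+\Lambda))^{1/r}\le(r(r+1))^{1/r}\le\sqrt6<\frac52$. This proves
Theorem~\ref{lower}, and Corollary~\ref{threshold} follows at once.\qed

\section{A nonpolar set with bounded Lebesgue constants}

We prove Theorem~\ref{bounded}. Let $A$ be a large absolute constant. Until $A$ is
fixed, the constants in $O(\cdot)$ do not depend on it.

\subsection{Choice of the heights}

For integers $u\ge0$ and real $x\ge0$, put
\[
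\eta_u:=\frac1{A(u+1)^2},\qquad \delta_u:=\ln\frac1{\eta_u},\qquad
h(x):=2\sum_{u\ge0}\delta_u\min(1,2^{-u}x).
\]
The function $h$ is concave and nonnegative, with $h(0)=0$. For fixed $A$ it satisfies
$h(n)=O(\ln n\,\ln\ln n)$. For integers $i\ge0$, set
\[
\Delta_u(i):=h(i+2^u)-h(i),\qquad \Phi_u(i):=\Delta_u(i\bmod2^u),\qquad
a_u(i):=\Phi_u(i)-\sum_{v<u}\Phi_v(i).
\]
Both $\Phi_u(i)$ and $a_u(i)$ depend only on $i\bmod2^u$. We claim that
\begin{equation}\label{gap}
\Delta_u(i)=\Phi_u(i)\quad\text{if }i<2^u,\qquad
\Delta_u(i)\le\Phi_u(i)-\delta_u\quad\text{if }i\ge2^u .
\end{equation}
Indeed, $\Delta_u$ is nonincreasing. For $0\le p<2^u$, the terms of index $u$ and
$u+1$ in $h$ alone give
\[
\Delta_u(p)-\Delta_u(p+2^u)\ge2\delta_u(1-2^{-u}p)+\delta_{u+1}2^{-u}p\ge\delta_u .
\]
Since $\Delta_{u+1}(i)=\Delta_u(i)+\Delta_u(i+2^u)$, it follows from~\eqref{gap} that
\begin{equation}\label{shrink}
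a_{u+1}(i)-a_u(i)=\Phi_{u+1}(i)-2\Phi_u(i)\le-\delta_u .
\end{equation}

\subsection{Construction of the set}

The nodes will be the endpoints of the basic intervals of a Cantor set. For $p<2^u$,
let $J_u(p)$ be the interval with endpoints $x_p$ and $x_{p+2^u}$. For any integer
$i\ge0$, let $J_u(i):=J_u(i\bmod2^u)$.

Set $x_0:=0$ and $x_1:=e^{h(1)}$. For $n=p+2^s$ with $s\ge1$ and $p<2^s$, the point
$x_p$ is an endpoint of $J_{s-1}(p)$. We shall place $x_n$ inside $J_{s-1}(p)$ so that
\begin{equation}\label{require}
|\omega_n(x_n)|=e^{h(n)},\qquad \big|\ln|J_s(p)|-a_s(p)\big|\le1 .
\end{equation}
Both conditions hold for $n=1$. By~\eqref{shrink}, the second one gives
$|J_{u+1}(i)|\le e^2\eta_u|J_u(i)|$. Thus each $J_u$ contains two short intervals of
the next level, one at each end, and $x_i\in J_u(i)$ for all $i$ and $u$.

We first record a geometric estimate. Let $i\not\equiv m\pmod{2^u}$, and let $2^t$ be
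the largest power of $2$ dividing $i-m$. Then $J_u(i)$ and $J_u(m)$ are at distance at
least $|J_t(m)|/2$. Their lengths are at most $e^2\eta_{u-1}4^{t+1-u}|J_t(m)|$. There
are $2^{u-1-t}$ classes $i$ for each $t<u$, so
\begin{equation}\label{geom}
\sum_{i\bmod2^u,\ i\not\equiv m}
\frac{|J_u(i)|+|J_u(m)|}{\operatorname{dist}(J_u(i),J_u(m))}=O(\eta_u).
\end{equation}
Consequently, a sum of terms $\ln|y-z_i|$ over distinct classes $i\not\equiv m$
changes by $O(\eta_u)$ when $y$ moves in $J_u(m)$ and each $z_i$ moves in $J_u(i)$.
Only the upper bound on the lengths is used at level $u$. So while level $s$ is being
built, we may apply~\eqref{geom} to the provisional intervals of length
$e^{a_s(p)+1}$ that start at $x_p$ and lie in $J_{s-1}(p)$.

For $p<2^u$, put $Z_u(p):=\sum_{i<2^u,\,i\ne p}\ln|x_p-x_i|$, and extend $Z_u$ with
period $2^u$. By~\eqref{geom},
\begin{equation}\label{double}
Z_{u+1}(m)=2Z_u(m)+\ln|J_u(m)|+O(\eta_u).
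\end{equation}
Now let $n=p+2^s$, and let $y$ lie in the provisional interval at $x_p$. Separate the
factors of $\omega_n(y)$ according to $i<p$, $i=p$ and $p<i<n$. By~\eqref{geom},
\begin{equation}\label{local}
\ln|\omega_n(y)|=h(p)+\ln|y-x_p|+Z_s(p)+O(\eta_s).
\end{equation}
Hence, at every level $u$ where~\eqref{require} holds,
\begin{equation}\label{period}
Z_u(m)+\ln|J_u(m)|=\Phi_u(m)+O(\eta_u).
\end{equation}

Assume that the levels $u<s$ have been built. By~\eqref{double} and~\eqref{period},
$Z_{u+1}=Z_u+\Phi_u+O(\eta_u)$ for $u<s$. So
$Z_s(p)=\sum_{u<s}\Phi_u(p)+O(1/A)$, and~\eqref{local} becomes
\[
\ln|\omega_n(y)|-h(n)=\ln|y-x_p|-a_s(p)+O(1/A).
\]
For $A$ large, the intermediate value theorem provides $x_n$
satisfying~\eqref{require}. This completes the construction. We set
$K:=\bigcap_u\bigcup_pJ_u(p)$.

Let $U(M)$ denote the set of positions of the binary digits of $M$ that equal $1$. For
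either sign, and as long as the indices are nonnegative,
\begin{equation}\label{blocks}
\sum_{j=1}^M\ln|x_m-x_{m\pm j}|=\sum_{u\in U(M)}\Phi_u(m)+O(1/A).
\end{equation}
To see this, cut $\{1,\dots,M\}$ into blocks of lengths $2^u$, $u\in U(M)$, longest
first. In the block of length $2^u$, the first $2^u-1$ indices $m\pm j$ represent once
each class other than $m$ modulo $2^u$. They contribute $Z_u(m)+O(\eta_u)$. The last
$j$ is an odd multiple of $2^u$, and it contributes $\ln|J_u(m)|+O(\eta_u)$. Now
apply~\eqref{period}.

\subsection{The Leja property and the Lebesgue constants}

Fix $n$ with $2^s\le n<2^{s+1}$. For $k<n$, let $u=s$ if $n-2^s\le k<2^s$, and
$u=s+1$ otherwise. The interval $J:=J_u(k)$ has endpoints $x_k$ and $x_l$, where
$l=k+2^u$ satisfies
\begin{equation}\label{range}
n\le l<n+2^{s+1}.
\end{equation}
It contains no other node of index less than $n$, and these $n$ intervals cover $K$.

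By~\eqref{geom}, for $y\in J$ we have $\sum_{i<n,\,i\ne k}|J|/|y-x_i|=O(1/A)$. So for
$A$ large, $|\omega_n|$ increases along $J$ from $x_k$ to $x_l$. Moreover, on $J$,
\[
|\ell_{k,n}|\le2,\qquad |\ell_{i,n}|\le2|\ell_{i,n}(x_l)|\quad(i\ne k).
\]
It is therefore enough to work at the points $x_l$ with $l$ as in~\eqref{range}.

\medskip\noindent
\textit{The Leja property.} Let $M:=l-n$. By~\eqref{require} and~\eqref{blocks},
\begin{equation}\label{future}
\ln|\omega_n(x_l)|=h(l)-\sum_{u\in U(M)}\Phi_u(l)+O(1/A).
\end{equation}
Cut $[n,l]$ into pieces of lengths $2^u$, $u\in U(M)$, shortest first. The left
endpoint of the piece of length $2^u$ is congruent to $l$ modulo $2^u$, and it is at
least $n\ge2^u$. By~\eqref{gap},
\[
h(l)-h(n)\le\sum_{u\in U(M)}(\Phi_u(l)-\delta_u).
\]
For $l>n$, this gives $\ln|\omega_n(x_l)|\le h(n)-\delta_0+O(1/A)$, which is less than
$h(n)$ once $A$ is fixed large enough. Hence $\bx$ is a Leja sequence for $K$, with
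$\|\omega_n\|_K=e^{h(n)}$.

The Vandermonde determinant of $x_0,\dots,x_{n-1}$ has modulus
$\exp\sum_{j<n}h(j)\ge1$, so $c_K\ge1$. On the other hand $t_n\le e^{h(n)}=e^{o(n)}$.
Therefore $c_K=1$ and $\ln W_n\le h(n)=O(\ln n\,\ln\ln n)$.

\medskip\noindent
\textit{The fundamental polynomials.} Let $k<n$ be arbitrary, and put $M':=n-1-k$. Let
$2^t$ be the largest power of $2$ dividing $l-k=M+M'+1$. By~\eqref{require}
and~\eqref{blocks},
\[
\ln|\omega_n'(x_k)|=h(k)+\sum_{u\in U(M')}\Phi_u(k)+O(1),\qquad
\ln|x_l-x_k|=\Phi_t(k)-\sum_{u<t}\Phi_u(k)+O(1).
\]
Each $u<t$ belongs to exactly one of $U(M)$ and $U(M')$, and $\Phi_u(k)=\Phi_u(l)$ for
$u\le t$. So the terms with $u<t$ cancel when we combine these formulas
with~\eqref{future}. Let $S$ and $S'$ be the sets of elements $u\ge t$ of $U(M)$ and
$U(M')$. We get
\[
\ln|\ell_{k,n}(x_l)|=h(l)-h(k)-\sum_{u\in S'}\Phi_u(k)-\Phi_t(k)-\sum_{u\in S}\Phi_u(l)+O(1),
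\]
and also $l-k=\sum_{u\in S'}2^u+2^t+\sum_{u\in S}2^u$.

Cut $[k,l]$ accordingly: first the lengths $2^u$, $u\in S'$, in decreasing order, then
$2^t$, then the lengths $2^u$, $u\in S$, in increasing order. A piece $[i,i+2^u]$
contributes $\Delta_u(i)-\Phi_u(i)$ to the right side above. By~\eqref{gap}, this is
at most $0$, and it is at most $-\delta_u$ when $i\ge2^u$. The latter condition holds
for the pieces indexed by $S'$ and for the middle piece, except possibly for the first
of them, which starts at $k$. Hence
\begin{equation}\label{product}
|\ell_{k,n}(x_l)|\le C\,\eta_t\prod_{u\in S'}\eta_u ,
\end{equation}
except that the factor belonging to the first piece is omitted if its length exceeds
$k$.

\medskip\noindent
\textit{Summation.} For fixed $n$ and $l$, the pair $(t,S')$ determines $M'$, and
hence $k$. Put
\[
P:=\Big(\sum_t\eta_t\Big)\prod_u(1+\eta_u)<+\infty .
\]
\begin{itemize}
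\item The indices $k$ for which no factor is omitted in~\eqref{product} contribute at
most $CP$.
\item Suppose that $S'\ne\emptyset$ and the factor of $u=\max S'$ is omitted. Then
$k<2^u\le M'<2^{u+1}$, so $2^u<n\le3\cdot2^u$. This leaves at most two values of $u$,
and the contribution is at most $2CP$.
\item Suppose that $S'=\emptyset$ and $\eta_t$ is omitted. Then $k<2^t$ and $M'<2^t$,
while $2^t\le l<3n$. So $n/2\le2^t<3n$, which leaves at most three values of $t$. The
contribution is at most $3C$.
\end{itemize}
Thus $\sum_{k<n}|\ell_{k,n}(x_l)|\le3C(1+P)$, and $\Lambda_n\le2+6C(1+P)$ for all $n$.
\qed

\paragraph{Limitations and perspectives.}
Theorem~\ref{upper} is of exact order on the line. In the plane a factor $\ln^2n$
separates it from Theorem~\ref{sharp}, and we do not know whether some power of
$\ln n$ is needed.

Corollary~\ref{threshold} and Theorem~\ref{bounded} locate the threshold for bounded
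Lebesgue constants only up to a constant factor in $\ln W_n$. The set of
Theorem~\ref{bounded} has Hausdorff dimension zero. It would be interesting to know
whether positive dimension is possible.

Finally, our results concern the whole class of nonpolar sets. They do not improve the
polynomial bounds of~\cite{AN,Pouchol} on $[-1,1]$, and they do not settle whether the
growth is at most linear there.

\end{document}
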